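\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\NX}{\widetilde{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
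\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Noetherian Idealizers in Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be algebraically closed of characteristic $0$. We prove that for every ideal $I$ of $\kk[x,y]$ the idealizer of $IA_2$ in the second Weyl algebra is right noetherian, and that it is left noetherian exactly when $I$ is principal. This answers a question of Reynolds, who treated irreducible cuspidal curves. We prove the corresponding result for all curves in nonsingular varieties, and for subspace arrangements of any dimension. In particular, the ring of differential operators on any hyperplane arrangement is noetherian. Conversely, we show that a right noetherian idealizer forces the normalisation of the subvariety to be nonsingular in codimension two. Thus, for homogeneous $f\in\kk[x,y,z]$, the idealizer of $fA_3$ is noetherian if and only if $f$ is a product of linear forms.
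\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $\kk$ of characteristic $0$. Varieties are affine and irreducible, but closed subschemes may be reducible and nonreduced. We write $\OO(X)$ and $\DD(X)$ for the rings of functions and of differential operators on $X$, and $A_n=\DD(\mathbb{A}^n)$ for the Weyl algebra. The idealizer of a right ideal $J$ of a ring $B$ is $\II_B(J)=\{b\in B\mid bJ\subseteq J\}$. Our subject is the noetherianity of $\II_{\DD(Y)}(I\DD(Y))$, where $I$ is an ideal of functions on a nonsingular variety $Y$.

Robson showed that all idealizers in $A_1$ are noetherian on both sides \cite[Theorem 7.4]{Robson}. This fails in $A_2$, where Resco found that $\II_{A_2}(xA_2+yA_2)$ is noetherian only on the right \cite[Theorem 2]{Resco}. McCaffrey \cite{McCaffrey} proved right noetherianity whenever $I$ defines a nonsingular subvariety. The closest earlier result to ours, due to Reynolds, allows cusps.

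\begin{theorem}[{\cite[Theorem 1.6]{Reynolds}}]
If $f\in\kk[x,y]$ defines an irreducible curve with injective normalisation map, then $\II_{A_2}(fA_2)$ is noetherian on both sides.
\end{theorem}

Reynolds asked which polynomials $f$ have this property \cite[Question 1.4]{Reynolds}. The answer is that they all do, and we can also decide the matter for nonprincipal ideals.

\begin{theorem}\label{plane}
Let $I$ be any ideal of $\kk[x,y]$. Then $\II_{A_2}(IA_2)$ is right noetherian. It is left noetherian if and only if $I$ is principal.
\end{theorem}

This is a special case of a result in arbitrary dimension. Say that an ideal of $\kk[x_1,\dots,x_n]$ is \emph{of arrangement type} if it can be built from the unit ideal and ideals generated by linear forms using finitely many sums, products and intersections.

\begin{theorem}\label{main}
Let $Y$ be a nonsingular variety of dimension $n$, and let $X$ be the subscheme defined by a nonzero ideal $I$ of $\OO(Y)$. Suppose that each closed point $y\in X$ satisfies at least one of the following conditions.
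\begin{enumerate}
\item[(a)] $X$ has dimension at most $1$ at $y$.
\item[(b)] Under some $\kk$-isomorphism $\widehat{\OO}_{Y,y}\cong\kk[[x_1,\dots,x_n]]$, the completion of $I$ is generated by an ideal of arrangement type.
\item[(c)] Near $y$, the ideal $I$ is principal, the normalisation $\NX$ of $X_{\mathrm{red}}$ is nonsingular, and $\NX\to X$ is injective.
\end{enumerate}
Then $\II_{\DD(Y)}(I\DD(Y))$ is right noetherian. It is left noetherian if and only if $I$ is locally principal.
\end{theorem}

Condition (b) holds for finite unions of affine subspaces of $\mathbb{A}^n$, for monomial ideals, and for normal crossing divisors. Since $\DD(X)$ is a factor ring of the idealizer, we obtain the following.

\begin{corollary}\label{arr}
If $f\in\kk[x_1,\dots,x_n]$ is a product of polynomials of degree one, then $\DD(\kk[x_1,\dots,x_n]/(f))$ is left and right noetherian. If $X$ is any finite union of affine subspaces of $\mathbb{A}^n$, then $\DD(X)$ is right noetherian.
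\end{corollary}

Following work of Holm \cite{Holm} on generic arrangements, Nakashima \cite{Nakashima} proved noetherianity for central arrangements of lines and recorded the problem for hyperplane arrangements in higher dimension as open. Unions of coordinate subspaces were treated by Tripp \cite{Tripp}.

Some restriction on $X$ is needed in Theorem \ref{main}, because $\DD(X)$ is not noetherian for the cubic cone \cite{BGG}. One might expect the idealizer to be noetherian whenever $\DD(X)$ is. Our last theorem shows that this is far from true.

\begin{theorem}\label{converse}
Let $Y$ be a nonsingular variety and $I$ a nonzero ideal of $\OO(Y)$. If $\II_{\DD(Y)}(I\DD(Y))$ is right noetherian, then the normalisation of each irreducible component of $\VV(I)$ is nonsingular in codimension two.
\end{theorem}

In particular, the converse of McCaffrey's theorem holds for normal surfaces. In $A_3$, the two theorems together give complete answers for two classes of polynomials.

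\begin{corollary}\label{A3}
Let $f\in\kk[x,y,z]$ be nonconstant.
\begin{enumerate}
\item If $f$ is homogeneous, then $\II_{A_3}(fA_3)$ is noetherian if and only if $f$ is a product of linear forms.
\item If $f$ defines an irreducible surface $X$ with injective normalisation map, then $\II_{A_3}(fA_3)$ is noetherian if and only if $\NX$ is nonsingular.
\end{enumerate}
\end{corollary}

For example, the idealizer of $(xy-z^2)A_3$ is not noetherian, although in this case $\DD(X)\cong A_2^{\{\pm1\}}$ \cite{Kantor} is a simple noetherian ring. We do not classify all polynomials in three or more variables; Example \ref{fourlines} exhibits a further obstruction.

To prove Theorem \ref{main}, we consider a $\DD(Y)$-module which fails minimally to be noetherian over the idealizer, and rule it out under each of the three conditions. For (a) we pass to the normalisation, in the spirit of \cite{SS,Muhasky,CM}, and use preservation of holonomicity, as Reynolds does. For (b) we separate the variables along a flat of the arrangement from those transverse to it. Case (c) rests on the ideas of Ben-Zvi and Nevins \cite{BN}, and for reduced $X$ it can be deduced from their Kashiwara theorem for cusps. For Theorem \ref{converse}, we show that noetherianity bounds the poles of differential operators along an arc. This excludes covers ramified only in codimension at least two, and a theorem of Mumford and Flenner finishes the proof.

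\section{Preliminaries}
This section fixes notation and collects the results that we quote.

\begin{notation}
Let $Y$ be a nonsingular variety of dimension $n$, and put $\OO=\OO(Y)$ and $B=\DD(Y)$. The ring $B$ is a simple noetherian domain, flat over $\OO$ on both sides \cite[Chapter 15]{MR}. We write $P*a$ for the value of an operator $P$ on a function $a$. Modules over $B$ and its subrings are right modules unless we say otherwise. For a $B$-module $N$ and an ideal $I$ of $\OO$, put
\[
N[I]=\{v\in N\mid vI=0\}=\Hom_B(B/IB,N),\qquad E(I)=\II_B(IB).
\]
We say that $N$ is \emph{supported on} $\VV(I)$ if each of its elements is killed by a power of $I$. A subscript $h$ denotes localisation at the powers of a function $h$.
\end{notation}

\subsection{Rings of Differential Operators}
For $\OO$-modules $F$ and $G$, let $\DD(F,G)$ be the space of differential operators from $F$ to $G$ \cite[16.8]{EGA}. The modules of principal parts of $\OO$ are projective, so $\DD(\OO,G)=G\otimes_\OO B$. For finitely generated $F$ this gives the standard identification
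\begin{equation}\label{induced}
\DD(F,G)=\Hom_\OO(F,G\otimes_\OO B)=\Hom_B(F\otimes_\OO B,G\otimes_\OO B),
\end{equation}
in which a homomorphism $\varphi$ corresponds to the operator $a\mapsto\varphi(a)*1$. It respects composition.

Principal parts commute with \'etale base change. Hence, if $R\to T$ is \'etale and $G$ is a $T$-module, each differential operator $R\to G$ extends uniquely to a differential operator of $T$-modules $T\to G$. In particular, if $Y'\to Y$ is an \'etale map of varieties and $\OO'=\OO(Y')$, then $\DD(Y')=\OO'\otimes_\OO B=B\otimes_\OO\OO'$.

\begin{theorem}[Chamarie and Musson {\cite[Theorem A]{CM}}]\label{CMthm}
If $R$ is a finitely generated commutative $\kk$-algebra of Krull dimension at most $1$, then $\DD(R)$ is right noetherian.
\end{theorem}

\subsection{Supports and Holonomic Modules}
For the next two theorems, see \cite{Bernstein} or \cite[Theorems 1.6.1 and 3.2.3]{HTT}.

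\begin{theorem}[Kashiwara]\label{Kash}
Suppose that $\OO/\fq$ is regular. Then $N\mapsto N[\fq]$ is an equivalence from the $B$-modules supported on $\VV(\fq)$ to the $\DD(\OO/\fq)$-modules, with inverse $-\otimes_{\DD(\OO/\fq)}B/\fq B$.
\end{theorem}

Thus $B/\fq B$ is projective among modules supported on $\VV(\fq)$. Applying the theorem to maximal ideals gives two further facts.
\begin{enumerate}
\item[(K1)] If $N$ is a finitely generated $B$-module and $F$ is a finite dimensional $\OO$-module, then $\Hom_\OO(F,N)$ is finite dimensional.
\item[(K2)] If $N$ is supported on a finite set $\VV(\fa)$ and $N[\fa]$ is finite dimensional, then $N$ has finite length.
\end{enumerate}

On a nonsingular curve, the holonomic modules are exactly the modules of finite length. We need preservation of holonomicity only for the direct image from an open subset and the inverse image to a point.

\begin{theorem}[Bernstein]\label{hol}
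Let $S$ be the coordinate ring of a nonsingular curve and let $0\neq h\in S$. A holonomic $\DD(S_h)$-module is holonomic over $\DD(S)$. If $W$ is a holonomic $\DD(S)$-module, then $W/Wh$ is finite dimensional.
\end{theorem}

We also use the following consequence of the density theorem.

\begin{lemma}\label{density}
Let $W$ be a simple module over a $\kk$-algebra $C$, with $\End_C(W)=\kk$, and let $U$ be a vector space. Every $C$-submodule of $U\otimes_\kk W$ equals $U'\otimes_\kk W$ for a subspace $U'$ of $U$.\qed
\end{lemma}

\subsection{Idealizers}
We have $IB=\{P\in B\mid P*\OO\subseteq I\}$, and therefore
\[
E(I)=\{P\in B\mid P*I\subseteq I\},\qquad E(I)/IB=\End_B(B/IB)=\DD(\OO/I);
\]
compare \cite[Proposition 1.6]{SS}. Note that $\OO\subseteq E(I)$, and that $N[I]$ is an $E(I)$-submodule of any $B$-module $N$.

\begin{lemma}\label{etale}
Let $I$ be an ideal of $\OO$.
\begin{enumerate}
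\item If $Y'\to Y$ is \'etale and $\OO'=\OO(Y')$, then $E(I\OO')=\OO'E(I)=E(I)\OO'$.
\item Let $Y_j\to Y$ be finitely many \'etale maps whose images cover $Y$. If every $E(I\OO(Y_j))$ is right (respectively left) noetherian, then so is $E(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f_1,\dots,f_l$ generate $I$, then $E(I)$ is the kernel of the $\OO$-bimodule map $B\to(B/IB)^l$ given by $P\mapsto(Pf_i)_i$. Tensoring with the flat module $\OO'$ on either side gives (1).

For (2), put $\OO_j=\OO(Y_j)$. If $K$ is a right ideal of $E(I)$, then (1) shows that $K\otimes_\OO\OO_j=K\OO_j$ is a right ideal of $E(I\OO_j)$. An ascending chain of right ideals therefore stabilises after tensoring with the faithfully flat algebra $\prod_j\OO_j$, and so it stabilises. The argument for left ideals is the same.
\end{proof}

\section{Noetherian Idealizers}
Here we prove Theorem \ref{main}. We first deal with the left noetherian property, then reduce the right noetherian property to a statement about a single module, and finally treat the three cases. Throughout, $I$ is a nonzero ideal of $\OO$, and we put $E=E(I)$ and $M=B/IB$.

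Part (1) of the next result is the symmetry used in \cite[Section 3]{Nakashima} and \cite[Proposition 3.2]{Reynolds}. Part (2) generalises the failure of left noetherianity in Resco's example; compare also \cite[Theorem A(b)]{CM}.

\begin{proposition}\label{left}
\leavevmode
\begin{enumerate}
\item If $I=(f)$ and $Y$ has \'etale coordinates, then $E\cong E^{\mathrm{op}}$.
\item If $E$ is left noetherian, then $I$ is locally principal.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\tau$ be the anti-automorphism of $B$ which fixes $\OO$ and negates the coordinate derivations. Since $E=B\cap fBf^{-1}$, the map $P\mapsto f\tau(P)f^{-1}$ is an anti-automorphism of $E$.

(2) Suppose that $I$ is not locally principal. As $\OO$ is locally factorial, $\OO/I$ has an associated prime $\fp=(I:a)$ of height at least $2$. Choose $t_1,t_2\in\fp$ forming part of a regular system of parameters of $\OO_\fp$. Their differentials are part of a basis of $\Omega_{\OO_\fp/\kk}$. Clearing denominators, we find a derivation $\xi$ of $\OO$ with $\xi(t_1)=0$ and $\xi(t_2)\notin\fp$. The sets
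\[
L_m=\{Pt_1\mid P\in B,\ Pt_1\in IB,\ P*\fp^m\subseteq I\}
\]
form an ascending chain of left ideals of $E$. For $P=a\xi^m$ we have $Pt_1=at_1\xi^m\in IB$ and $P*\fp^{m+1}\subseteq a\fp\subseteq I$. However, $P*t_2^m\equiv m!\,a\,\xi(t_2)^m\not\equiv0\pmod I$. Since $B$ is a domain, $Pt_1\in L_{m+1}\setminus L_m$.
\end{proof}

\subsection{Reduction to a Minimal Module}
The following refines the usual criterion for an idealizer to be right noetherian; see \cite[Proposition 2.1]{Rogalski}.

\begin{proposition}\label{minimal}
The ring $E$ is right noetherian if and only if every finitely generated $B$-module is noetherian over $E$. If this fails, there are a prime $\fp\supseteq I$ of $\OO$ and a factor module $N$ of $B/\fp B$ such that:
\begin{enumerate}
\item $N/N'$ is noetherian over $E$ for each nonzero $B$-submodule $N'$ of $N$;
\item each element of $\OO\setminus\fp$ acts injectively on $N$;
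\item $N[I]$ is not noetherian over $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $B$ is simple, $1=\sum b_ia_i$ with $b_i\in B$ and $a_i\in IB$. Then $B=\sum b_iE$, which proves the first assertion.

If $E$ is not right noetherian, choose a right ideal $J$ of $B$ maximal such that $N=B/J$ is not noetherian over $E$. Then (1) holds. Every nonzero $B$-submodule of $N$ again satisfies (1) and is not noetherian over $E$. Choose $0\neq v\in N$ whose annihilator $\fp$ in $\OO$ is maximal among annihilators of nonzero elements, and replace $N$ by $vB$. The ideal $\fp$ is prime, and $N$ is a factor of $B/\fp B$, so it is supported on $\VV(\fp)$. If some $h\notin\fp$ killed a nonzero element, a nonzero multiple of that element would be killed by $\fp+(h)$. This proves (2).

Take an infinite strictly ascending chain of $E$-submodules $K_j$ of $N$. Each $K_jIB$ is a $B$-submodule contained in $K_j$, so it is zero by (1). Thus the chain lies in $N[I]$, which gives (3). In particular $N[I]\neq0$, and so $I\subseteq\fp$ by (2).
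\end{proof}

\subsection{The Case of Curves}
We compare $\OO/I$ with the normalisations of its components. The lemma holds in any dimension, and we use it again in Section \ref{negative}.

\begin{lemma}\label{split}
Let $\fq_1,\dots,\fq_s$ be some of the minimal primes over $I$, and let $S_i$ be the normalisation of $\OO/\fq_i$. There are $h\in\OO\setminus\bigcup\fq_i$, a module $F=\bigoplus S_i^{r_i}$ with $r_i\geq1$, and differential operators
\[
\alpha:\OO/I\to F,\qquad\beta:F\to\OO/I
\]
with the following properties.
\begin{enumerate}
\item Each $(\OO/\fq_i)_h=(S_i)_h$ is regular.
\item After inverting $h$, both $\alpha$ and $\beta$ are invertible as differential operators.
\item For some $a,b\geq0$ we have $\alpha\beta=h^{a+b}$, and the first component of $\alpha$ is $h^a\pi$, where $\pi:\OO/I\to\OO/\fq_1\subseteq S_1$ is the natural map.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a prime filtration of $\OO/I$ whose top factor is given by $\pi$. Each $\fq_i$ occurs in it, say $r_i$ times, and no other prime which occurs is contained in any $\fq_i$. By prime avoidance, we can choose $h\notin\bigcup\fq_i$ which lies in all these other primes, and such that the $\VV(\fq_i)$ become nonsingular and pairwise disjoint when $h$ is inverted.

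Put $\Delta=F\otimes_\OO B$. The $B_h$-module $M_h$ has a filtration with factors $B_h/\fq_iB_h$, which splits by Theorem \ref{Kash}. So there is an isomorphism $\alpha_0:M_h\to\Delta_h$ whose first component is induced by $\pi$. We have $\Delta\subseteq\Delta_h=F_h\otimes_\OO B$ and $M$ is cyclic, so $h^a\circ\alpha_0$ comes from a map $\alpha:M\to\Delta$ for large $a$. Since $\Hom_\OO(F,M_h)=\Hom_\OO(F,M)_h$, the map $\alpha_0^{-1}\circ h^b$ comes from a map $\beta:\Delta\to M$ for large $b$. Then $\alpha\beta=h^{a+b}$, and \eqref{induced} turns $\alpha$ and $\beta$ into differential operators.
\end{proof}

\begin{proposition}\label{curves}
If $\dim\OO/I\leq1$, then $E$ is right noetherian.
\end{proposition}
\begin{proof}
Suppose not, and take $N$ and $\fp$ from Proposition \ref{minimal}. Let $\fq_1,\dots,\fq_s$ be the primes containing $I$ with $\dim\OO/\fq_i=1$. By (K1) we have $s\geq1$.

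Suppose first that $N\cong B/\fq_iB$ for some $i$. As $\OO/\fq_i$ embeds in $\OO/I$, the module $N$ embeds in $M$. Then $N[I]$ embeds in $M[I]=\DD(\OO/I)$, and is noetherian by Theorem \ref{CMthm}, a contradiction. Hence $N$ is a proper factor of $B/\fq_iB$ whenever $\fq_i\subseteq\fp$.

Apply Lemma \ref{split}, and consider the right $\DD(S_i)$-modules
\[
W_i=\Hom_B(S_i\otimes_\OO B,N)=\Hom_\OO(S_i,N).
\]
We claim that they are holonomic. If $\fq_i\not\subseteq\fp$, then $W_i=0$. Otherwise $N_h$ is a proper factor of $B_h/\fq_iB_h$, because right multiplication by $h$ is injective on $B/\fq_iB$, as one sees on symbols. By Theorem \ref{Kash}, $(W_i)_h=N_h[\fq_i]$ is then a proper factor of $\DD((S_i)_h)$, and so is holonomic. By Theorem \ref{hol} it has finite length over $\DD(S_i)$. The kernel of $W_i\to(W_i)_h$ is supported on the zeros of $h$. Its subspace killed by $h$ is $\Hom_\OO(S_i/hS_i,N)$, which is finite dimensional by (K1). So the kernel has finite length by (K2), and the claim follows.

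Put $\Delta=F\otimes_\OO B$, and regard $\alpha$ and $\beta$ as $B$-module maps between $M$ and $\Delta$. Let $C=\prod\DD(S_i)^{r_i}$, embedded diagonally in $\End_B(\Delta)$. By the claim, $\Hom_B(\Delta,N)=\bigoplus W_i^{r_i}$ has finite length over $C$.

Let $K_1\subseteq K_2\subseteq\cdots$ be $E$-submodules of $N[I]=\Hom_B(M,N)$. For large $j$, the $C$-module $W=K_j\beta C$ is independent of $j$. Since $\beta C\alpha\subseteq\End_B(M)=E/IB$, we have
\[
Wh^{a+b}=K_j(\beta C\alpha)\beta\subseteq K_j\beta\subseteq W.
\]
Now $W$ is a finite direct sum of holonomic modules over the factors of $C$, so $W/Wh^{a+b}$ is finite dimensional by Theorem \ref{hol}. Hence the chain $K_j\beta$ stabilises.

Finally, the kernel of $\varphi\mapsto\varphi\beta$ on $\Hom_B(M,N)$ is $\Hom_B(\coker\beta,N)$. The module $\coker\beta$ is generated by one element, which is killed by $I+(h^l)$ for some $l$. This ideal has finite codimension, so the kernel is finite dimensional by (K1). Therefore the chain $K_j$ stabilises, contradicting Proposition \ref{minimal}(3).
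\end{proof}

\subsection{The Case of Arrangements}
Write $\kk[x]=\kk[x_1,\dots,x_n]$, and let $J\subseteq\kk[x]$ be of arrangement type. Note that $J$ is homogeneous. We allow $J=0$, in which case $E(J)=A_n$. In this subsection, unadorned tensor products are over $\kk$.

\begin{lemma}\label{flat}
Let $\fq$ be a prime of $\kk[x]$. Choose linear coordinates $t_1,\dots,t_c$, $z_1,\dots,z_{n-c}$ such that the $t_i$ span the linear forms in $\fq$. There are an ideal $J'\subseteq\kk[t]$ of arrangement type and $h\in\kk[x]\setminus\fq$ such that
\[
h\,(E(J')\otimes A_{n-c})\subseteq E(J)\subseteq E(J')\otimes A_{n-c},
\]
where $E(J')\subseteq A_c=\DD(\kk[t])$ and $A_{n-c}=\DD(\kk[z])$.
\end{lemma}
\begin{proof}
In an expression for $J$, replace each linearly generated ideal not contained in $\fq$ by the unit ideal. The result is $J''=J'\kk[x]$, with $J'\subseteq\kk[t]$ of arrangement type. We have $J\subseteq J''$, with equality after localising at $\fq$, so $hJ''\subseteq J$ for some $h\notin\fq$. This gives $hE(J'')\subseteq E(J)$.

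The associated primes of $J''$ are extended from homogeneous primes of $\kk[t]$, so they lie in $\fq$. Hence $J''=J_h\cap\kk[x]$. By Lemma \ref{etale}(1), $E(J)$ preserves $J_h$, and so $E(J)\subseteq E(J'')$. Expanding an operator in a basis of $A_{n-c}$ shows that $E(J'')=E(J')\otimes A_{n-c}$.
\end{proof}

Let $\delta_n=A_n/(x_1,\dots,x_n)A_n=\kk[\partial_1,\dots,\partial_n]$, graded by degree in the $\partial_i$.

\begin{lemma}\label{length}
The right $E(J)$-module $\delta_n$ has finite length. Its submodules are graded, and its composition factors have endomorphism ring $\kk$.
\end{lemma}
\begin{proof}
We first show, by induction on $n$, that $\kk[x]$ has finite length as a left $E(J)$-module. The case $n=0$ is trivial. Submodules are ideals, so we need only consider a descending chain $\fa_1\supseteq\fa_2\supseteq\cdots$ of them.

Apply Lemma \ref{flat} to the maximal ideal of a point $p\neq0$, so that $c=n-1$, and put $E'=E(J')\otimes A_1$. By Lemma \ref{density}, the $E'$-submodules of $\kk[t]\otimes\kk[z]$ correspond to the $E(J')$-submodules of $\kk[t]$. By induction, there is $i_0$ such that $E'*\fa_i$ is constant for $i\geq i_0$. Then
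\[
h\fa_{i_0}\subseteq hE'*\fa_{i_0}=hE'*\fa_i\subseteq\fa_i\qquad(i\geq i_0),
\]
where $h(p)\neq0$. As $p$ varies, finitely many of these functions $h$ have no common zero outside the origin, and so generate an ideal $\mathfrak{h}$ of finite codimension. Taking the largest of the corresponding $i_0$, we get $\mathfrak{h}\fa_{i_0}\subseteq\fa_i\subseteq\fa_{i_0}$ for all $i\geq i_0$. As $\fa_{i_0}/\mathfrak{h}\fa_{i_0}$ is finite dimensional, the chain stabilises.

The Euler operator $\sum x_i\partial_i$ lies in $E(J)$ and acts by $m$ on the degree $m$ part of $\delta_n$. So the submodules of $\delta_n$ are graded. The pairing $\langle P,a\rangle=(P*a)(0)$ between $\delta_n$ and $\kk[x]$ is graded and perfect in each degree, and $\langle vP,a\rangle=\langle v,P*a\rangle$. Taking orthogonals thus embeds the submodules of $\delta_n$ in those of $\kk[x]$, reversing inclusions, and $\delta_n$ has finite length. An endomorphism of a composition factor preserves the finite dimensional eigenspaces of the Euler operator. It therefore has an eigenvalue, and is a scalar.
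\end{proof}

\begin{proposition}\label{linear}
Suppose that $x_1,\dots,x_n\in\OO$ define an \'etale map $Y\to\mathbb{A}^n$, and that $I=J\OO$ with $J$ of arrangement type. Then $E$ is right noetherian.
\end{proposition}
\begin{proof}
Suppose not, and take $N$ and $\fp$ from Proposition \ref{minimal}. Apply Lemma \ref{flat} to $\fp\cap\kk[x]$, and put $E'=E(J'\OO)$. By Lemma \ref{etale}(1), the ring $E'$ is generated by $\OO$, $E(J')$ and the $\partial_{z_j}$, and
\[
hE'\subseteq E\subseteq E',\qquad h\notin\fp.
\]
The $t_i$ lie in $\fp$, so they act locally nilpotently on $N$. Put $U=N[(t_1,\dots,t_c)]$. By Theorem \ref{Kash} for $A_c$, the map $v\otimes\partial_t^\nu\mapsto v\partial_t^\nu$ identifies $U\otimes\delta_c$ with $N$. Here $A_c$ acts on the second factor and the $\partial_{z_j}$ act on the first. By the Leibniz rule, $a\in\OO$ acts by
\begin{equation}\label{Leibniz}
(v\otimes w)a=\sum_{\mu\in\mathbb{N}^c}\frac1{\mu!}\,v\,(\partial_t^\mu*a)\otimes wt^\mu.
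\end{equation}
A composition series of $\delta_c$ over $E(J')$, which exists by Lemma \ref{length}, therefore gives a finite filtration of $N$ by $E'$-submodules. Its factors are $U\otimes W$, where $W$ runs over the composition factors. We obtain a contradiction by showing that each $U\otimes W$ is noetherian over $E$.

Let $K$ be a nonzero $E$-submodule of $U\otimes W$. The space $W$ is graded, and the terms of \eqref{Leibniz} with $\mu\neq0$ lower the degree. As $h$ acts injectively on $U$, it acts injectively on $U\otimes W$. Thus $KhE'$ is a nonzero $E'$-submodule contained in $K$. By Lemma \ref{density}, it equals $U'\otimes W$ for a nonzero subspace $U'\subseteq U$.

The subspace $U'$ is stable under the $\partial_{z_j}$. Taking $w\in W$ of lowest degree in \eqref{Leibniz} shows that it is also stable under $\OO$. Hence $N'=U'\otimes\delta_c$ is a nonzero $B$-submodule of $N$. Now $(U\otimes W)/K$ is a factor of $(U/U')\otimes W$, which is a subquotient of $N/N'$. So it is noetherian over $E$ by Proposition \ref{minimal}(1). All proper factors of the $E$-module $U\otimes W$ are thus noetherian, and so is $U\otimes W$.
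\end{proof}

\subsection{The Case of Cuspidal Hypersurfaces}
The vanishing argument below follows \cite[Section 2]{BN}. We include it to cover nonreduced hypersurfaces.

\begin{proposition}\label{cusp}
Suppose that $Y$ has \'etale coordinates and $I=(f)$. If the normalisation $\NX=\Spec S$ of the reduced hypersurface $\VV(f)$ is nonsingular and maps injectively to $Y$, then $E$ is right noetherian.
\end{proposition}
\begin{proof}
Let $\fd\subseteq\OO^e=\OO\otimes_\kk\OO$ be the ideal of the diagonal. As the canonical bundle of $Y$ is trivial, the Grothendieck--Sato formula (see \cite{BN}) says that $B\cong H^n_\fd(\OO^e)$ as $\OO$-bimodules. The ideal $\fd$ is locally generated by $n$ elements, so $H^n_\fd$ is right exact and $H^n_\fd(G)=B\otimes_{\OO^e}G$ for finitely generated $G$. By injectivity, $\fd$ cuts out the diagonal of $\NX\times\NX$ set-theoretically. That diagonal is locally defined by $n-1$ equations, so $B\otimes_{\OO^e}(S\otimes_\kk S)=0$.

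For finitely generated $G$, the vanishing of $B\otimes_{\OO^e}G$ depends only on the support of $G$. Indeed, the $\kk$-dual of this space is $\Hom_{\OO^e}(G,B^*)$, which is zero exactly when no associated prime of $B^*$ lies in that support. Taking $G=\OO/(f^m)\otimes_\kk\OO/(f)$, we obtain $B=f^mB+Bf$ for all $m\geq1$.

It follows that $N=Nf$ for all $B$-modules $N$ supported on $\VV(f)$. By the snake lemma, $N\mapsto N[I]$ is exact on such modules. If $K$ is an $E$-submodule of $N[I]$, applying this functor to the natural surjection $M^{(K)}\to KB$ gives $(KB)[I]=K$. So $K\mapsto KB$ is injective, and $N[I]$ is noetherian over $E$ whenever $N$ is finitely generated. Now apply Proposition \ref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{etale}(2), it is enough to prove right noetherianity on an \'etale neighbourhood of each closed point $y\in Y$. If $y\notin X$, there is a neighbourhood on which the idealizer is the whole ring of differential operators. In cases (a) and (c), apply Proposition \ref{curves} or \ref{cusp} to a small affine open neighbourhood.

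In case (b), let $J=(g_1,\dots,g_m)$ be the ideal of arrangement type, and let $I=(f_1,\dots,f_l)$. The polynomial equations
\[
g_j(x_1,\dots,x_n)=\sum_ia_{ji}f_i,\qquad f_i=\sum_jb_{ij}\,g_j(x_1,\dots,x_n)
\]
in the unknowns $x_k,a_{ji},b_{ij}$ have a solution in $\widehat\OO_{Y,y}$ in which the $x_k$ form a regular system of parameters. By Artin approximation \cite[Theorem 1.10]{Artin}, they have a solution on an \'etale neighbourhood $Y'$ of $y$ which agrees with this one modulo the square of the maximal ideal. After shrinking $Y'$, the new $x_k$ are \'etale coordinates and $I\OO(Y')=J\OO(Y')$. So Proposition \ref{linear} applies, and $E$ is right noetherian.

If $I$ is locally principal, cover $Y$ by finitely many affine open sets to which Proposition \ref{left}(1) applies. They inherit the hypotheses of the theorem, so their idealizers are right noetherian, and hence left noetherian. By Lemma \ref{etale}(2), $E$ is left noetherian. The converse is Proposition \ref{left}(2).
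\end{proof}

\begin{proof}[Proof of Theorem \ref{plane} and Corollary \ref{arr}]
The zero ideal has the whole Weyl algebra as its idealizer. A nonzero ideal of $\kk[x,y]$ satisfies (a) everywhere, and it is locally principal only if it is principal. This proves Theorem \ref{plane}. The ideals in Corollary \ref{arr} satisfy (b), as we see by moving $y$ to the origin and discarding the subspaces which miss it. The corollary follows because $\DD(\OO/I)=E/IB$.
\end{proof}

\section{Non-Noetherian Idealizers}\label{negative}
We now prove Theorem \ref{converse}, keeping the notation $E=E(I)$. The geometric input is the following.

\begin{theorem}[Mumford \cite{Mumford}, Flenner \cite{Flenner}; see {\cite[Section 1]{EV}}]\label{MF}
Let $A$ be the henselisation at a closed point of a normal surface over an algebraically closed field of characteristic $0$. If $A$ is not regular, then its punctured spectrum has a connected finite \'etale cover of degree greater than $1$.
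\end{theorem}

\subsection{Covers of the Normalisation}

\begin{proposition}\label{pure}
Suppose that $E$ is right noetherian. Let $\fq$ be a minimal prime over $I$, and let $S$ be the normalisation of $R=\OO/\fq$. Let $T\supseteq S$ be a finitely generated normal domain which is quasi-finite over $S$, and \'etale over $S$ at all primes of height at most $1$. Then $T$ is \'etale over $S$.
\end{proposition}
\begin{proof}
We may assume that $d=\dim S\geq2$. Fix a maximal ideal $\fn$ of $T$, and put $\fm=\fn\cap R$. Let $\widehat R$, $\widehat S$ and $\widehat T$ be the completions at $\fm$, $\fn\cap S$ and $\fn$. All three have dimension $d$. By excellence, $\widehat R$ is reduced and the other two are normal domains. By quasi-finiteness, $\widehat T$ is finite over $\widehat R$, and by dimension it contains $\widehat S$. We must show that $\widehat T=\widehat S$.

Apply Lemma \ref{split} to the single prime $\fq$. Write $\alpha_j:\OO/I\to S$ and $\beta_j:S\to\OO/I$ for the components of $\alpha$ and $\beta$. By part (3) of that lemma, $\pi\beta_1:S\to R$ is multiplication by the nonzero element $c=h^b$ of $R$. Choose a nonzero multiple $g$ of $h$ in $R$ such that $T_g$ is \'etale over $R_g=S_g$.

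Choose a prime $\fr\subseteq\fn$ of $T$ with $\dim T/\fr=1$ and $g\notin\fr$, and a minimal prime $\widehat\fr$ over $\fr\widehat T$. Normalising $\widehat T/\widehat\fr$ gives a local homomorphism
\[
\gamma:\widehat T\to V=\kk[[u]]
\]
with kernel $\widehat\fr$, and $\gamma(g)\neq0$. Thus $L=\kk((u))$ is a $T_g$-module. Any differential operator from $R$ or $S$ to $L$ extends uniquely to a differential operator of $T_g$-modules $T_g\to L$, which we denote by the same letter. Put $K=\DD(R,V)$, and note that $K$ is closed under left composition with $d/du$.

\smallskip
\emph{Step 1: $\kappa(cT)\subseteq V$ for every $\kappa\in K$.}
Let $\Lambda\subseteq V$ be the normalisation of $\gamma(R)$. It is a Dedekind domain, finite over $\OO$, and $V$ is flat over it. The $B$-module $N=\Lambda\otimes_\OO B$ is finitely generated. By Proposition \ref{minimal}, $N[I]=\DD(\OO/I,\Lambda)$ is generated over $E$ by finitely many operators $\kappa_i$. Since $N[I]$ is the kernel of a $\Lambda$-linear map from $N$ to a finite power of $N$, flatness gives
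\[
\DD(\OO/I,V)=V\otimes_\Lambda N[I]=\sum_iV\kappa_i\,\DD(\OO/I).
\]
As $\alpha$ is invertible after inverting $h$, we can write $\kappa_i=\sum_j\kappa_{ij}\alpha_j$ with $\kappa_{ij}\in\DD(S,L)$. Hence, for every $\kappa\in K$,
\begin{equation}\label{bound}
\kappa c=(\kappa\pi)\beta_1\in\sum_{i,j}V\kappa_{ij}\,\alpha_j\DD(\OO/I)\beta_1\subseteq\sum_{i,j}V\kappa_{ij}\,\DD(S).
\end{equation}
An element of $\DD(S)$ extends to the fraction field of $T$, and preserves each localisation of $T$ at a height one prime, by \'etaleness. As $T$ is normal, it preserves $T$. Each $\kappa_{ij}$ factors through a module of principal parts of $T$, so $\kappa_{ij}(T)$ lies in a finitely generated $T$-submodule of $L$. By \eqref{bound} and uniqueness of extensions, there is a single integer $m$ such that $\kappa(cT)\subseteq u^{-m}V$ for all $\kappa\in K$. If some $\kappa(cs)$ had a pole, the operators $(d/du)^j\kappa\in K$ would produce poles of unbounded order. This proves Step 1.

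\smallskip
\emph{Step 2: $\widehat T$ embeds in a cyclic $\widehat R$-module.}
By Step 1, $\kappa c$ is a differential operator $T\to V$. It is $\fn$-adically continuous, so it extends to $\widehat T$. Define
\[
\rho:\widehat T\to(K/uK)^*,\qquad\rho(s)(\kappa)=(\kappa c)(s)|_{u=0}.
\]
Setting $u=0$ embeds the right $R$-module $K/uK$ in $\DD(R,R/\fm)=\bigcup_i(R/\fm^i)^*$. So its $\kk$-dual $(K/uK)^*$ is a factor of the $\widehat R$-module $\widehat R$. The map $\rho$ is $R$-linear. It is then $\widehat R$-linear, because $\widehat R=R+\fm^i\widehat R$ for all $i$ and the target is $\fm$-adically separated.

Suppose that $\rho(s)=0$. Using the operators $(d/du)^j\kappa$, we see that $(\kappa c)(s)=0$ for all $\kappa\in K$. For derivations $\xi_1,\dots,\xi_l$ of $T$, the restriction of $\gamma\xi_1\cdots\xi_l$ to $R$ lies in $K$. Hence $cs$, and all its iterated derivatives under derivations of $T$, lie in $\widehat\fr$.

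The ring $T_\fr$ is regular, since $g\notin\fr$. Choose regular parameters $w_1,\dots,w_{d-1}$ for it, and derivations $\eta_i$ of $T_\fr$ with $\eta_i(w_j)=1$ for $i=j$ and $0$ otherwise. As $\widehat T/\fr\widehat T$ is reduced, the $w_i$ generate the maximal ideal $\fa$ of $\widehat T_{\widehat\fr}$. Each $\eta_i$ is a $T_\fr$-multiple of a derivation of $T$, so $\eta^\mu(cs)\in\fa$ for all multi-indices $\mu$. If $cs\neq0$, then $cs\in\fa^l\setminus\fa^{l+1}$ for some $l$. Write $cs=\sum_{|\mu|=l}a_\mu w^\mu$, where some $a_\mu$ is a unit. For this $\mu$ we get $\eta^\mu(cs)\equiv\mu!\,a_\mu\not\equiv0\pmod\fa$, a contradiction. So $s=0$, and $\rho$ is injective.

\smallskip
\emph{Step 3: $\widehat T=\widehat S$.}
The kernel of $\widehat R\to\widehat T$ is a minimal prime, and the localisation of $\widehat R$ there is a field. Localising $\rho$ shows that the fraction field of $\widehat T$ has dimension $1$ over this field. So $\widehat T$ is finite and birational over the normal domain $\widehat S$, and they are equal.
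\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $S$ be the normalisation of a component, of dimension $d$. Suppose that $S_\fp$ is not regular for some prime $\fp$ of height $2$, and let $A$ be its strict henselisation. Choose $w_1,\dots,w_{d-2}\in S$ algebraically independent modulo $\fp$. Then $A$ is the henselisation at a closed point of $S\otimes_{\kk[w]}\overline{\kk(w)}$, which is normal of dimension $2$. Let $A'$ be the normalisation of $A$ in a cover given by Theorem \ref{MF}. It is a normal local domain, finite over $A$, and \'etale over $A$ exactly away from its closed point.

As $A$ is a filtered colimit of \'etale $S$-algebras, $A'=A\otimes_{S_1}T_1$ for an \'etale $S$-algebra $S_1$ and a finite $S_1$-algebra $T_1$. Let $\fr$ be the prime of $T_1$ below the maximal ideal of $A'$. The map $(T_1)_\fr\to A'$ is faithfully flat and ind-\'etale. So $(T_1)_\fr$ is a normal domain of dimension $2$, \'etale over $S$ exactly away from its closed point. On a small affine neighbourhood $\Spec T$ of $\fr$, the ring $T$ is a normal domain, quasi-finite over $S$, and its non-\'etale locus is the closure of $\fr$. This contradicts Proposition \ref{pure}.
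\end{proof}

\subsection{The Third Weyl Algebra}

\begin{proof}[Proof of Corollary \ref{A3}]
Theorem \ref{main} shows that both conditions are sufficient. In (2), necessity follows from Theorem \ref{converse}.

For (1), suppose that the idealizer is noetherian. Let $g$ be an irreducible factor of $f$, and put $R=\kk[x,y,z]/(g)$. The normalisation $S$ of $R$ is $\mathbb{N}$-graded with $S_0=\kk$, and it is regular by Theorem \ref{converse}. So $S$ is a polynomial ring in two homogeneous elements. It is finite over $R=\kk[R_1]$, so $S/S_1S$ is finite dimensional, and both generators have degree $1$. Thus $\dim R_1\leq\dim S_1=2$, and $g$ is linear.
\end{proof}

Finally, the necessary condition in Theorem \ref{converse} is not sufficient, even for a union of nonsingular surfaces.

\begin{example}\label{fourlines}
Let $f=xy(x+y)(x+zy)$ and $E=\II_{A_3}(fA_3)$. Inverting some of the four factors and using Lemma \ref{etale}(1), we see that $E$ preserves the ideal generated by any divisor of $f$. So it preserves $\fa=(x,y)$ and $\fa^2=(xy,\,x(x+y),\,y(x+y))$.

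An element of $E$ acts on $\fa/\fa^2=\kk[z]x\oplus\kk[z]y$, preserving $\kk[z]x$, $\kk[z]y$ and $\kk[z](x+y)$. It therefore acts by $ax+by\mapsto p(a)x+p(b)y$ for a single linear map $p$ on $\kk[z]$. It also preserves $\kk[z](x+zy)$, so $p(za)=zp(a)$, and $p$ is multiplication by a polynomial. Thus $E$ preserves all the ideals $\fa_m=\fa^2+z^m\fa$. The subspaces $\delta_3[\fa_m]$ form an ascending chain of $E$-submodules of $\delta_3$, and $\partial_x\partial_z^m\in\delta_3[\fa_{m+1}]\setminus\delta_3[\fa_m]$. By Propositions \ref{minimal} and \ref{left}(1), $E$ is neither right nor left noetherian.
\end{example}

\end{document}
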